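\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\tikzstyle{noeud}=[circle,inner sep=2,line width=1pt,draw=black,fill=white]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Question}

\title{Pairing strategies for the Maker-Breaker domination game\\ on strongly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maker-Breaker domination game, Dominator and Staller take turns claiming vertices of a graph, and Dominator tries to claim a dominating set. Bagan, Duch\^ene, Gledel, Lehtil\"a and Parreau proved that Dominator wins as second player on an interval graph if and only if the graph has a pairing dominating set, and they asked for the complexity of deciding this property. We extend their equivalence to all strongly chordal graphs, and more generally to Maker-Breaker games on totally balanced ($\beta$-acyclic) hypergraphs. The extension is best possible, in the sense that it fails in every larger hereditary class of chordal graphs closed under duplicating simplicial vertices. We then give a greedy algorithm that finds a pairing whenever there is one. It computes the outcome of the game, whoever starts and from any position, in linear time on interval graphs, which answers the question above, and in time $O((n+m)\log n)$ on strongly chordal graphs. It also yields a polynomial algorithm for circular-arc graphs.
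\end{abstract}

\section{Introduction}

Two players, Dominator and Staller, play the Maker-Breaker domination game on a graph $G$ by claiming its vertices alternately, one at a time. Dominator wins if her vertices end up forming a dominating set, and Staller wins if he gets a whole closed neighborhood. The game was introduced by Duch\^ene, Gledel, Parreau and Renault~\cite{DGPR}. It is an instance of the Maker-Breaker games on hypergraphs, in which Maker tries to claim all the vertices of an edge and Breaker tries to prevent it (see the books~\cite{Beck,HKSS}). In this paper the edges are the closed neighborhoods of $G$, so that Staller is Maker and Dominator is Breaker.

Since an extra move never harms a player, the \emph{outcome} $o(G)$ takes one of three values:
\begin{itemize}
\item $\D$, if Dominator wins both as first and as second player;
\item $\St$, if Staller wins both as first and as second player;
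\item $\N$, if whoever moves first wins.
\end{itemize}
Deciding the winner is {\sf PSPACE}-complete, already on split graphs (hence on chordal graphs) and on bipartite graphs, while trees and cographs are tractable~\cite{DGPR}. The trees won by Staller are described in~\cite{BDK}, and in~\cite{BDKS} when some vertices are dominated in advance. For general Maker-Breaker games, the problem is polynomial when the edges have size at most three~\cite{GGS} and {\sf PSPACE}-complete when they have size four~\cite{Galliot}.

The simplest way for Breaker to win goes back to Hales and Jewett~\cite{HJ}. She fixes disjoint pairs of vertices so that each edge contains a pair, and she answers every move inside its pair. In the domination game, such a family of pairs is called a \emph{pairing dominating set} (PDS). A graph with outcome $\D$ need not have one, as the cycle $C_5$ shows, and deciding whether a PDS exists is {\sf NP}-complete~\cite{DGPR}.

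The closest work to ours is that of Bagan, Duch\^ene, Gledel, Lehtil\"a and Parreau~\cite{BDGLP}. Their main theorem says that an interval graph has outcome $\D$ if and only if it has a PDS. They obtain the same equivalence for block graphs by a different method. This puts the problem in {\sf NP} for interval graphs, and they solve it in time $O(n^{k+3})$ when the graph has a representation in which nested chains have at most $k$ intervals. They leave open the complexity on arbitrary interval graphs. They also ask whether graphs of outcome $\N$ admit partitions similar to those that describe the outcome $\D$.

The purpose of this paper is to determine how far this equivalence extends, and to make it effective. The relevant property of interval graphs turns out to be that their closed neighborhoods form a \emph{totally balanced} hypergraph. The graphs with this property are the strongly chordal graphs, which include interval graphs, block graphs and trees. We prove that on any totally balanced hypergraph, Breaker wins as second player if and only if there is a pairing, and that a pairing can be found in linear time once the hypergraph is suitably ordered. In particular, the game is solved in linear time on all interval graphs.

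The paper is organized as follows. Section~\ref{sec:prelim} gathers the definitions and the classical facts on totally balanced hypergraphs that we need.

In Section~\ref{sec:equiv}, we prove the equivalence (Theorem~\ref{thm:main}). We deduce that the three outcomes of a strongly chordal graph are all characterized by partitions (Theorem~\ref{thm:graphs}), which settles the question on the outcome $\N$ for this class. We then show that neither the class of hypergraphs nor the class of chordal graphs can be enlarged, under natural closure assumptions (Theorem~\ref{thm:tight}).

In Section~\ref{sec:algo}, we give the algorithm (Theorem~\ref{thm:algo}) and show that it also finds an optimal first move for Breaker. We apply it to interval and strongly chordal graphs (Theorem~\ref{thm:complexity}), to circular-arc graphs, and to the total domination game on chordal bipartite graphs.

\section{Preliminaries}\label{sec:prelim}

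\subsection{Graphs}

Graphs are finite, simple and non-empty, with $n$ vertices and $m$ edges. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A vertex $v$ is \emph{simplicial} if $N(v)$ is a clique. To \emph{duplicate} $v$ is to add a new vertex whose open neighborhood is $N(v)$. A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs.

\emph{Interval graphs} and \emph{circular-arc graphs} are the intersection graphs of closed intervals of a line and of closed arcs of a circle, respectively. A graph is \emph{chordal} if it has no induced cycle of length at least $4$. It is \emph{chordal bipartite} if it is bipartite and has no induced cycle of length at least $6$. For $k\geq 3$, the \emph{$k$-sun} consists of a clique $\{c_1,\dots,c_k\}$ and vertices $s_1,\dots,s_k$ with $N(s_i)=\{c_i,c_{i+1}\}$, where $c_{k+1}=c_1$. A graph is \emph{strongly chordal} if it is chordal and has no induced sun.

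Following~\cite{BDGLP}, for $\ell\geq 0$ we denote by $K^+_{2,\ell}$ the graph made of two adjacent vertices, which we call its \emph{hubs}, and $\ell$ further vertices adjacent to the two hubs only. A \emph{$K^+_2$-factor} of $G$ is a spanning subgraph each of whose components is some $K^+_{2,\ell}$. A \emph{star} is a graph $K_{1,\ell}$ with $\ell\geq 0$.

\subsection{Maker-Breaker games and pairings}

A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ and a finite family $E$ of subsets of $V$. Edges may be repeated or empty. The \emph{size} of $H$ is $\|H\|=|V|+|E|+\sum_{e\in E}|e|$. Maker and Breaker claim vertices alternately until none is left, and Breaker wins if she then owns a vertex of every edge. We say that $H$ has \emph{outcome $\D$} if Breaker wins as second player.

If Maker claims $v$, the game goes on in the hypergraph $H/v$, obtained by removing $v$ from $V$ and from every edge. If Breaker claims $v$, it goes on in $H-v$, obtained by removing $v$ from $V$ and deleting the edges that contain $v$.

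\begin{definition}
A \emph{pairing} of $H$ is a family of disjoint $2$-element subsets of $V$ such that every edge of $H$ contains one of them.
\end{definition}

We will use the following standard facts (see~\cite{Beck,HKSS}).

\begin{proposition}\label{prop:basic}
Let $H$ be a hypergraph.
\begin{enumerate}
\item If $H$ has a pairing, then it has outcome $\D$.
\item If $H$ has outcome $\D$, then Breaker also wins as first player.
\item If $H$ has outcome $\D$, then so does every hypergraph whose edges are all edges of $H$. In particular, vertices that lie in no edge are irrelevant.
\end{enumerate}
\end{proposition}

For a graph $G$, let $H_G$ be the hypergraph on $V(G)$ with edges $N[v]$, $v\in V(G)$. The domination game on $G$ is the Maker-Breaker game on $H_G$, and a PDS of $G$ is a pairing of $H_G$. A \emph{position} $(G,D,S)$ records the disjoint sets $D$ and $S$ already claimed by Dominator and Staller. Its hypergraph has the unclaimed vertices as vertices, and has an edge $N[v]\setminus S$ for each $v$ such that $N[v]\cap D=\emptyset$.

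\subsection{Totally balanced hypergraphs}

A \emph{cycle} of a hypergraph consists of $k\geq 3$ distinct vertices $x_1,\dots,x_k$ and $k$ edges $e_1,\dots,e_k$ such that $e_i\cap\{x_1,\dots,x_k\}=\{x_i,x_{i+1}\}$ for all $i$, where $x_{k+1}=x_1$. A hypergraph without cycles is called \emph{totally balanced}, or \emph{$\beta$-acyclic}. This property is preserved by deleting edges and by passing to $H/v$ or $H-v$. Thus it holds throughout a game if it holds at the start.

\begin{definition}
A \emph{$\Gamma$-free ordering} of $H=(V,E)$ consists of a linear order on $V$ and a linear order on $E$ such that, for all edges $e<f$ and all vertices $x<y$,
\begin{equation}\tag{$\Gamma$}\label{gamma}
x,y\in e\ \text{ and }\ x\in f\quad\Longrightarrow\quad y\in f.
\end{equation}
\end{definition}

In words, a later edge that contains a vertex $x$ of $e$ contains all the vertices of $e$ from $x$ on. The operations above preserve such an ordering.

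\begin{theorem}[\cite{AF,HKS,Lubiw,PT}]\label{thm:gamma}
A hypergraph $H$ is totally balanced if and only if it has a $\Gamma$-free ordering. In this case, such an ordering can be computed in time $O(\|H\|\log\|H\|)$.
\end{theorem}

\begin{theorem}[Farber~\cite{Farber83}]\label{thm:farber}
A graph $G$ is strongly chordal if and only if $H_G$ is totally balanced.
\end{theorem}

A \emph{strong elimination ordering} of $G$ is an ordering $v_1,\dots,v_n$ of its vertices which, together with $N[v_1]<\dots<N[v_n]$, is $\Gamma$-free. The next two lemmas are classical as well (see~\cite{Lehel} for the first one). We include their short proofs.

\begin{lemma}\label{lem:tree}
Let $H=(V,E)$ be totally balanced, with $V\neq\emptyset$. There is a tree $T$ on $V$ in which every non-empty edge of $H$ induces a connected subgraph.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being clear. Fix a $\Gamma$-free ordering, let $x$ be the smallest vertex, and take a tree for $H/x$. If some edge contains $x$ and another vertex, let $e$ be the first such edge and choose $y\in e\setminus\{x\}$. Otherwise choose any $y\neq x$. By~\eqref{gamma}, every edge of size at least $2$ that contains $x$ contains $y$. Hence it suffices to attach $x$ to $y$ as a leaf.
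\end{proof}

\begin{lemma}\label{lem:intervals}
Suppose that each vertex $v$ of $H$ is given a closed interval $I_v$ and each edge $e$ a closed interval $J_e$, so that $v\in e$ if and only if $I_v\cap J_e\neq\emptyset$. Then sorting the vertices and the edges by right endpoints gives a $\Gamma$-free ordering.
\end{lemma}

\begin{proof}
With the notation of~\eqref{gamma}, we have $\min I_y\leq\max J_e\leq\max J_f$ and $\min J_f\leq\max I_x\leq\max I_y$. So $I_y$ meets $J_f$.
\end{proof}

\section{Equivalence between pairings and outcome $\D$}\label{sec:equiv}

We first prove the equivalence for hypergraphs. We then translate it into partitions of strongly chordal graphs, and we finish by showing that it is tight.

\subsection{Pairings in totally balanced hypergraphs}

\begin{theorem}\label{thm:main}
A totally balanced hypergraph has outcome $\D$ if and only if it has a pairing.
\end{theorem}

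We borrow from the proof for interval graphs in~\cite{BDGLP} the idea of looking for two vertices each of which is a good answer to the other. There, they are found in a minimal counterexample by scanning the line. Here they come from the tree of Lemma~\ref{lem:tree}, and working with hypergraphs allows a direct induction.

\begin{proof}
One direction is in Proposition~\ref{prop:basic}. For the other, let $H=(V,E)$ be totally balanced with outcome $\D$. We use induction on $|V|$. If there is no edge, the empty family is a pairing. Otherwise $|V|\geq 2$, since Maker would win with an edge of size at most $1$. Let $T$ be a tree given by Lemma~\ref{lem:tree}.

For each $v\in V$, Breaker has a winning answer $r(v)\neq v$ to the first move $v$. This means that $(H/v)-r(v)$ has outcome $\D$. Assign to $v$ the first edge of the path of $T$ from $v$ to $r(v)$. As $T$ has only $|V|-1$ edges, some edge $uv$ of $T$ is assigned to both of its ends. Removing $uv$ splits $T$ into two trees, with vertex sets $A\ni u$ and $B\ni v$, and we have
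\[
r(u)\in B\qquad\text{and}\qquad r(v)\in A.
\]

Let $H_A$ be the hypergraph on $A\setminus\{u\}$ whose edges are the sets $e\setminus\{u\}$, for $e\in E$ with $e\subseteq A$. No such $e$ contains $r(u)$, so all the edges of $H_A$ are edges of $(H/u)-r(u)$. By Proposition~\ref{prop:basic}, $H_A$ has outcome $\D$. It is totally balanced, so by induction it has a pairing $\Pi_A$. Symmetrically, we obtain a family $\Pi_B$ of disjoint pairs of $B\setminus\{v\}$ such that every edge of $H$ included in $B$ contains one of them.

Any other edge of $H$ meets both $A$ and $B$. Being connected in $T$, it contains $u$ and $v$. Therefore $\Pi_A\cup\Pi_B\cup\{\{u,v\}\}$ is a pairing of $H$.
\end{proof}

\subsection{Consequences for strongly chordal graphs}

To turn a PDS into a partition of the graph, we need the two vertices of each pair to be adjacent. This can be arranged in interval graphs~\cite{BDGLP}. We show that it is enough to exclude induced $4$-cycles. Let us say that a pair $P=\{u,v\}$ \emph{covers} the vertices of $C(P)=N[u]\cap N[v]$.

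\begin{lemma}\label{lem:adjacent}
Let $G$ be a graph with no induced $C_4$, and let $X\subseteq W\subseteq V(G)$. If $X$ is covered by a family of disjoint pairs of $W$, then it is covered by a family of disjoint pairs of adjacent vertices of $W$.
\end{lemma}

\begin{proof}
Among the families of disjoint pairs of $W$ that cover $X$, choose $\Pi$ with as few non-adjacent pairs as possible, and suppose that it has at least one. If $P\in\Pi$ is non-adjacent, then $C(P)$ is disjoint from $P$, and it is a clique because $G$ has no induced $C_4$. Hence
\begin{equation}\label{eq:swap}
\text{for all $y\in P$ and $x\in C(P)$, the pair $\{y,x\}$ is adjacent and covers $C(P)$.}
\end{equation}
Since $P$ cannot be dropped, some vertex $x(P)\in X$ is covered by $P$ and by no other pair of $\Pi$. This vertex belongs to a pair of $\Pi$, for otherwise~\eqref{eq:swap} would let us replace $P$ with an adjacent pair. That pair is not $P$. It is also non-adjacent, because an adjacent pair covers its own vertices.

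Iterating, we find distinct non-adjacent pairs $P_1,\dots,P_k$ of $\Pi$, with $k\geq 2$, such that $x(P_i)\in P_{i+1}$ for all $i$ modulo $k$. Write $P_i=\{x(P_{i-1}),y_i\}$, and replace $P_1,\dots,P_k$ with the pairs $\{y_i,x(P_i)\}$. The new pairs use the same $2k$ vertices. By~\eqref{eq:swap}, they are adjacent and they cover everything that the $P_i$ covered. This contradicts the choice of $\Pi$.
\end{proof}

\begin{theorem}\label{thm:graphs}
Let $G$ be a strongly chordal graph.
\begin{enumerate}
\item We have $o(G)=\D$ if and only if $G$ has a PDS, if and only if $G$ has a $K^+_2$-factor.
\item We have $o(G)\in\{\D,\N\}$ if and only if $G$ has a spanning subgraph in which one component is a star and every other component is some $K^+_{2,\ell}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first equivalence follows from Theorems~\ref{thm:farber} and~\ref{thm:main}. The pairs of hubs of a $K^+_2$-factor form a PDS. Conversely, if $G$ has a PDS, then it has one with adjacent pairs, by Lemma~\ref{lem:adjacent} with $X=W=V(G)$. As in~\cite{BDGLP}, we get a $K^+_2$-factor by taking the pairs as hubs and joining each unpaired vertex to one pair that covers it.

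(2) Given such a subgraph, Dominator wins by claiming the center of the star and then pairing the hubs. Conversely, let $w$ be a winning first move for her. The hypergraph $H_G-w$ is totally balanced with outcome $\D$, so it has a pairing. Its edges are the sets $N[x]$ with $x\in X=V(G)\setminus N[w]$. By Lemma~\ref{lem:adjacent} with $W=V(G)\setminus\{w\}$, the set $X$ is covered by disjoint adjacent pairs that avoid $w$. Take these pairs as hubs, and join each unpaired vertex of $X$ to one pair that covers it. The remaining vertices lie in $N[w]$, so they are spanned by a star with center $w$.
\end{proof}

Thus a strongly chordal graph has outcome $\N$ exactly when it has a partition of the second kind but none of the first kind.

\subsection{Tightness of the equivalence}

We now show that every cycle gives rise to a game that Breaker wins without a pairing. For $k\geq 3$, let $S_k^+$ be the $k$-sun in which $s_k$ is duplicated, the copy being called $s_0$ (see Figure~\ref{fig:sun}). Let $H_k$ be the hypergraph on the same $2k+1$ vertices with the $k+1$ edges $e_i=N[s_i]$, that is,
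\[
e_i=\{c_i,c_{i+1},s_i\}\quad(1\leq i\leq k-1),\qquad e_k=\{c_k,c_1,s_k\},\qquad e_0=\{c_k,c_1,s_0\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\node[noeud,label=left:$c_1$] (c1) at (-1,0){};
\node[noeud,label=above:$c_2$] (c2) at (0,1.5){};
\node[noeud,label=right:$c_3$] (c3) at (1,0){};
\node[noeud,label=left:$s_1$] (s1) at (-1.8,1.5){};
\node[noeud,label=right:$s_2$] (s2) at (1.8,1.5){};
\node[noeud,label=above:$s_3$] (s3) at (0,-0.8){};
\node[noeud,label=below:$s_0$] (s0) at (0,-1.6){};
\draw (c1)--(c2)--(c3)--(c1);
\draw (c1)--(s1)--(c2)--(s2)--(c3);
\draw (c1)--(s3)--(c3);
\draw (c1)--(s0)--(c3);
\end{tikzpicture}
\caption{The chordal graph $S_3^+$ has outcome $\D$ and no PDS.}
\label{fig:sun}
\end{figure}

\begin{lemma}\label{lem:sun}
For every $k\geq 3$, the hypergraph $H_k$ has outcome $\D$ and no pairing. Likewise, the graph $S_k^+$ has outcome $\D$ and no PDS.
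\end{lemma}

\begin{proof}
Since $N[c_i]\supseteq e_i$ for all $i$, the second statement follows from the first.

Suppose that $H_k$ has a pairing. The only pair contained in two edges is $\{c_1,c_k\}$, and there is no room for $k+1$ disjoint pairs, so $\{c_1,c_k\}$ is used. The edges $e_1,\dots,e_{k-1}$ then need $k-1$ further pairs, each containing one of the $k-2$ vertices $c_2,\dots,c_{k-1}$. This is impossible.

Now let Maker start with a vertex $v$. Using the symmetry that exchanges $c_1$ and $c_k$, we may assume that $v\neq c_k$. Breaker answers $c_k$, which leaves the edges $e_1,\dots,e_{k-2}$. She wins by assigning to them the following disjoint pairs, which avoid $v$.
\begin{itemize}
\item If $v=c_j$, she uses $\{s_i,c_i\}$ for $i<j$ and $\{s_i,c_{i+1}\}$ for $i\geq j$.
\item If $v=s_j$ with $1\leq j\leq k-2$, she uses $\{s_i,c_i\}$ for $i<j$, the pair $\{c_j,c_{j+1}\}$ for $i=j$, and $\{s_i,c_{i+1}\}$ for $i>j$.
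\item Otherwise, she uses $\{s_i,c_i\}$ for all $i$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:tight}
\leavevmode
\begin{enumerate}
\item Consider the classes of hypergraphs that are closed under deleting an edge, repeating an edge, adding a new vertex to one edge, and passing from $H$ to $H/v$. Among them, the totally balanced hypergraphs form the largest class in which every member of outcome $\D$ has a pairing.
\item Consider the hereditary classes of chordal graphs that are closed under duplicating a simplicial vertex. Among them, the strongly chordal graphs form the largest class in which every member of outcome $\D$ has a PDS.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A cycle uses neither a vertex that lies in a single edge nor two copies of the same edge. So totally balanced hypergraphs are closed under the four operations, and Theorem~\ref{thm:main} applies to them. If a closed class has a member with a cycle of length $k$, then it contains the hypergraph with edges $\{x_i,x_{i+1}\}$, $1\leq i\leq k$. Repeating one edge and adding a new vertex to each edge gives $H_k$, and we conclude with Lemma~\ref{lem:sun}.

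(2) Duplicating a simplicial vertex preserves chordality. It creates no sun in a graph without suns, because no two vertices of a sun have the same open neighborhood. So strongly chordal graphs form one of the classes considered, and Theorem~\ref{thm:graphs} applies to them. If such a class has a member that is not strongly chordal, then it contains a $k$-sun for some $k$. It therefore contains $S_k^+$, and we conclude with Lemma~\ref{lem:sun} again.
\end{proof}

\section{Computing pairings}\label{sec:algo}

The proof of Theorem~\ref{thm:main} uses Breaker's winning answers, so it does not give an efficient algorithm. In this section we construct pairings directly. We then treat the case where Breaker starts, and we come back to graphs.

\subsection{A greedy algorithm}

\begin{theorem}\label{thm:algo}
Given a hypergraph $H$ with a $\Gamma$-free ordering, one can find a pairing of $H$, or decide that there is none, in time $O(\|H\|)$.
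\end{theorem}

As in the classical greedy algorithms for covering and domination~\cite{Farber84,HKS}, we go through the edges in increasing order. Those algorithms take the largest vertex of an edge that is not yet hit. We cannot simply take the two largest vertices, since later edges may need them in two different pairs. Instead we choose the pair as low as possible, and we keep the right to move it upwards inside the edge for which it was chosen.

At any time, each vertex is \emph{free}, \emph{open} or \emph{closed}. An open vertex $y$ carries a \emph{label} $\lambda(y)$, which is an edge containing $y$. A pair $(y,w)$ with $y<w$ is \emph{admissible} if $w$ is free and
\[
\text{either $y$ is free, or $y$ is open and $w\in\lambda(y)$.}
\]

\medskip
\noindent\textbf{Algorithm \textsc{Greedy}.} Initially all the vertices are free. Process each edge $e$, in increasing order, as follows.
\begin{enumerate}
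\item If $e$ contains a closed vertex, skip $e$.
\item Otherwise, if $e$ contains no admissible pair, \emph{fail} at $e$ and stop.
\item Otherwise, \emph{select} the admissible pair $(y,w)$ contained in $e$ with $w$ minimum and, subject to this, with $y$ maximum. Make $y$ closed, and make $w$ open with label $\lambda(w)=e$.
\end{enumerate}

For instance, on the edges $\{1,2,3\}<\{2,3\}<\{3,4,5\}$, the algorithm selects $(1,2)$, $(2,3)$ and $(4,5)$. The second pair supersedes the first, and the resulting pairing is $\{\{2,3\},\{4,5\}\}$. The next lemma shows that a pairing can always be extracted in this way.

\begin{lemma}\label{lem:sound}
If \textsc{Greedy} does not fail, then some of the selected pairs form a pairing of $H$.
\end{lemma}

\begin{proof}
View each selected pair $(y,w)$ as an arc from $y$ to $w$. A vertex is the head of at most one arc, since it is never free afterwards. It is the tail of at most one arc, since it is closed afterwards. Arcs go upwards, so they form vertex-disjoint directed paths. On each path, keep the last arc and then every second arc going backwards. The kept pairs are disjoint.

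Let $(y,w)$ be the pair selected at an edge $e$. We claim that the set $\{z\in e: z\geq y\}$ contains a kept pair. If $(y,w)$ is not kept, then the next arc $(w,w')$ of its path is kept. This arc was selected after $(y,w)$, at a time when $w$ was open with label $e$. Hence $w'\in e$, which proves the claim.

It remains to consider a skipped edge $f$. It contains a vertex $y$ that was closed at some edge $e<f$. By~\eqref{gamma}, $f$ includes $\{z\in e:z\geq y\}$, so it contains a kept pair.
\end{proof}

\begin{lemma}\label{lem:complete}
If $H$ has a pairing, then \textsc{Greedy} does not fail.
\end{lemma}

\begin{proof}
Call an edge \emph{pending} if it has not been processed yet and contains no closed vertex. We prove that the following invariant holds throughout the run.
\begin{quote}
There is a family $\Pi$ of disjoint admissible pairs such that every pending edge contains a pair of $\Pi$.
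\end{quote}
At the start all pairs are admissible, so any pairing of $H$ will do. Skipping an edge changes nothing. Suppose now that the algorithm reaches a pending edge $e$. This edge contains a pair $(a,b)$ of $\Pi$, with $a<b$. So the algorithm does not fail at $e$, and it selects a pair $(y,w)$ with $w\leq b$.

Let $\Pi_0$ consist of the pairs of $\Pi$ that contain neither $y$ nor $w$. These pairs are still admissible after the step, since only $y$ and $w$ change state. In each of three cases we define a new family $\Pi'$, and we check that an arbitrary edge $f$ that is pending after the step contains a pair of $\Pi'$. Note that $f>e$, that $y\notin f$, and that $f$ contains a pair $P\in\Pi$.

\smallskip
\emph{Case 1: $b=w$.} Let $\Pi'=\Pi_0$. By the choice of $y$, we have $a\leq y$. As $y\notin f$, condition~\eqref{gamma} gives $a\notin f$. So $P$ is not $(a,b)$, which is the only pair of $\Pi$ containing $w$. Hence $P\in\Pi_0$.

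\smallskip
\emph{Case 2: $w<a<b$.} Let $\Pi'=\Pi_0$, and note that $(a,b)\in\Pi_0$. If $w\in f$, then $f$ contains $a$ and $b$ by~\eqref{gamma}. If $w\notin f$, then $P\in\Pi_0$.

\smallskip
\emph{Case 3: $a\leq w<b$.} Let $\Pi'=(\Pi_0\setminus\{(a,b)\})\cup\{(w,b)\}$. These pairs are disjoint. The pair $(w,b)$ is admissible after the step, because $b$ is still free and $w$ is open with label $e\ni b$. If $w\in f$, then $b\in f$ by~\eqref{gamma}, so $f$ contains $(w,b)$. If $w\notin f$, then $a\notin f$ by~\eqref{gamma}, so $P\in\Pi_0\setminus\{(a,b)\}$.

\smallskip
The invariant is thus maintained, and the algorithm never fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, only the running time is left to check. With a bucket sort, we store all the edges as increasing lists in time $O(\|H\|)$.

For an open vertex $y$, let $\nu(y)$ be the smallest free vertex of $\lambda(y)$ that is larger than $y$, if there is one. We keep a pointer into the list of $\lambda(y)$ and advance it whenever $\nu(y)$ is needed. A vertex never becomes free again, so this pointer only moves forwards. Each edge is the label of at most one vertex, so all the pointer moves cost $O(\|H\|)$ in total.

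Let $e$ be the current edge. If $y\in e$ is open, then $\lambda(y)<e$, so $\nu(y)\in e$ by~\eqref{gamma} whenever $\nu(y)$ exists. Therefore the pair to be selected, if any, is either formed by the two smallest free vertices of $e$, or equal to $(y,\nu(y))$ for some open $y\in e$. Apart from pointer moves, it is found in time $O(|e|+1)$. Finally, the pairing of Lemma~\ref{lem:sound} is read off the paths in time $O(|V|)$.
\end{proof}

\subsection{Playing first}

When Breaker starts, one could try all her possible first moves. In fact, the edge at which \textsc{Greedy} fails points to an optimal one. If $H$ has an empty edge then Breaker has already lost, and if $H$ has a pairing then she wins, so we may exclude these two cases.

\begin{proposition}\label{prop:first}
Let $H$ be a hypergraph with a $\Gamma$-free ordering, with no empty edge and with no pairing. Let $e$ be the edge at which \textsc{Greedy} fails, and let $z$ be the largest vertex of $e$. Then exactly one of the following holds.
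\begin{enumerate}
\item The hypergraph $H-z$ has a pairing, and Breaker wins as first player by claiming $z$.
\item There are two vertex-disjoint sets of edges of $H$, neither of which has a pairing, and Maker wins as second player.
\end{enumerate}
\end{proposition}

\begin{proof}
The run of \textsc{Greedy} on an initial segment of $E$ is the beginning of its run on $H$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the edges smaller than $e$ have a pairing, while the edges up to and including $e$ have none.

If $H-z$ has a pairing, we are in the first case. Suppose that it has none. Call a set of edges \emph{connected} if any two of its members are linked, within the set, by a sequence in which consecutive edges intersect. Pairings of vertex-disjoint sets of edges can be combined. So there is a connected set $F$ of edges not larger than $e$ that has no pairing, and it must contain $e$. For the same reason, there is a connected set $F'$ of edges of $H-z$ that has no pairing. Since $e\notin F'$, some edge of $F'$ is larger than $e$.

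Assume for a contradiction that $F$ and $F'$ share a vertex. Walk from an edge of $F'$ larger than $e$ to the edge $e$, first in $F'$ and then in $F$. Let $f\in F'$ be the last edge of the walk that is larger than $e$. From there on, we obtain a sequence $f=g_0,g_1,\dots,g_k=e$ in which consecutive edges intersect and $g_i\leq e$ for $i\geq 1$. Take a shortest such sequence from $f$ to $e$. If $k\geq 2$, the smallest edge $g_i$ with $0<i<k$ is smaller than both $g_{i-1}$ and $g_{i+1}$. By~\eqref{gamma}, these two edges contain the largest vertex of $g_i$, so $g_i$ can be omitted, which is impossible. Hence $f$ meets $e$, and $z\in f$ by~\eqref{gamma}. This contradicts the fact that $f$ is an edge of $H-z$.

So $F$ and $F'$ are vertex-disjoint. The first move of Breaker leaves one of them untouched, and Maker then wins by Theorem~\ref{thm:main} and Proposition~\ref{prop:basic}.
\end{proof}

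The proposition also describes how Maker wins on a totally balanced hypergraph. Unless some edge has size at most $1$, any winning first move $v$ leaves in $H/v$ two vertex-disjoint sets of edges, on each of which he wins as first player. This plays the role of the cut-vertex strategy used in~\cite{BDGLP} for block graphs.

\begin{corollary}\label{cor:hyper}
The winner of the Maker-Breaker game on a totally balanced hypergraph $H$, for either starting player, can be computed in time $O(\|H\|\log\|H\|)$, and in time $O(\|H\|)$ if a $\Gamma$-free ordering is given. The winner has a strategy computable in polynomial time.
\end{corollary}

\begin{proof}
Compute an ordering by Theorem~\ref{thm:gamma} if necessary. By Theorems~\ref{thm:main} and~\ref{thm:algo} and Proposition~\ref{prop:first}, two runs of \textsc{Greedy} suffice. When Breaker wins, these runs give her a pairing, preceded by one move if necessary. When Maker wins, he finds a winning move at each turn by testing all his options, since the hypergraph stays totally balanced.
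\end{proof}

\subsection{Consequences for the domination game}

We can now answer the open question of~\cite{BDGLP}.

\begin{theorem}\label{thm:complexity}
One can compute the outcome of $G$, find a PDS if there is one, and determine the winner from any position $(G,D,S)$ with either player to move:
\begin{enumerate}
\item in time $O(n+m)$ if $G$ is an interval graph;
\item in time $O((n+m)\log n)$ if $G$ is strongly chordal, and in time $O(n+m)$ if a strong elimination ordering is given.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\|H_G\|=O(n+m)$, and a $\Gamma$-free ordering of $H_G$ induces one for the hypergraph of any position. So (2) follows from Theorems~\ref{thm:gamma}, \ref{thm:farber} and~\ref{thm:algo} and Corollary~\ref{cor:hyper}. For (1), an interval representation with endpoints in $\{1,\dots,2n\}$ can be found in linear time~\cite{BL}. By Lemma~\ref{lem:intervals}, sorting the intervals by right endpoints gives a strong elimination ordering.
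\end{proof}

Theorem~\ref{thm:graphs} does not extend to circular-arc graphs, because of $C_5$. However, one well-chosen move of Dominator cuts the circle, and this is enough for an algorithm.

\begin{corollary}\label{cor:arcs}
The outcome of a circular-arc graph can be computed in time $O(n^2(n+m))$.
\end{corollary}

\begin{proof}
Compute in linear time a representation by closed arcs $A_v$ with distinct endpoints~\cite{McConnell}. By trying all the first moves of Staller, it is enough to solve in time $O(n(n+m))$ a position in which Dominator is to move and some vertex is unclaimed. Let $H$ be the hypergraph of this position.

Call an unclaimed vertex \emph{maximal} if its arc is not included in the arc of another unclaimed vertex. If $w$ and $w'$ are unclaimed and $A_{w'}\subseteq A_w$, then $N[w']\subseteq N[w]$, so every edge of $H-w$ is an edge of $H-w'$. By Proposition~\ref{prop:basic}, Dominator wins if and only if $H-w$ has outcome $\D$ for some maximal $w$.

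Fix a maximal $w$, and view the complement of $A_w$ as a line. Each edge of $H-w$ comes from a vertex $x\notin N[w]$, whose arc $A_x$ is an interval of this line. For each unclaimed $u\neq w$, the arc $A_u$ does not include $A_w$, so $A_u\setminus A_w$ is empty or an interval of the line. In the first case $u$ lies in no edge and can be ignored. In the second case, $u$ belongs to the edge of $x$ if and only if the closure of this interval meets $A_x$. Lemma~\ref{lem:intervals} thus gives a $\Gamma$-free ordering of $H-w$, which can be read off the cyclic order of the endpoints. By Corollary~\ref{cor:hyper}, each $w$ is tested in time $O(n+m)$.
\end{proof}

Our results also apply to the Maker-Breaker \emph{total} domination game, in which Dominator must claim a vertex in every open neighborhood. This game is {\sf PSPACE}-complete on bipartite graphs~\cite{GHIK}.

\begin{corollary}
On a chordal bipartite graph, Dominator wins the total domination game as second player if and only if there are disjoint pairs of vertices such that every open neighborhood contains one of them. The outcome can be computed in time $O((n+m)\log n)$.
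\end{corollary}

\begin{proof}
In a bipartite graph, a cycle of length $k\geq 3$ in the hypergraph of open neighborhoods gives an induced cycle of length $2k$. So this hypergraph is totally balanced, and we apply Theorem~\ref{thm:main} and Corollary~\ref{cor:hyper}.
\end{proof}

\section{Conclusion and perspectives}

On strongly chordal graphs, each outcome of the domination game is now characterized by partitions and can be computed in almost linear time. The logarithmic factor comes only from the computation of the ordering. On chordal graphs, the game is {\sf PSPACE}-complete~\cite{DGPR}, and Theorem~\ref{thm:tight} shows that suns are precisely the obstruction to the equivalence with pairings.

Outside chordal graphs, total balancedness is not the only source of tractability. Cographs~\cite{DGPR} and outerplanar graphs~\cite{BDGLP} are solved by other means and are not covered by our results. Interval graphs and cographs are both cocomparability graphs, which suggests the following question.

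\begin{open}
Does every cocomparability graph of outcome $\D$ have a PDS? What is the complexity of the game on this class, or on permutation graphs?
\end{open}

For circular-arc graphs, Corollary~\ref{cor:arcs} gives an algorithm but no partition theorem. It would be interesting to describe the circular-arc graphs that have outcome $\D$ and no PDS, of which the odd cycles of length at least five are the first examples.

\end{document}
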